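\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cZ}{{\mathcal Z}}
\numberwithin{equation}{section}
\begin{document}

\title{Homotopy groups and Brauer groups of generalized Kummer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
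\maketitle

\section{Introduction}

Let $A$ be a complex abelian surface and $A^{[n]}$ the Hilbert scheme of
$n$ points on $A$. Beauville [B1] showed that the fiber $K_{n-1}$ of the
summation map $A^{[n]}\to A$ is an irreducible symplectic manifold of
dimension $2n-2$. Its deformations are called manifolds of Kummer type.
By Yoshioka [Y], they include the Albanese fibers of moduli spaces of
stable sheaves on $A$.

The Betti numbers of $K_{n-1}$ were computed by G\"ottsche and Soergel
[G-S]. Much less is known over $\Z$. Markman [M2] proved that smooth
compact moduli spaces of stable sheaves on a K3 or an abelian surface have
torsion-free cohomology, and Totaro [T] proved this for the Hilbert
schemes of any projective surface with torsion-free cohomology. These
results do not pass to $K_{n-1}$, which up to homotopy is an infinite
covering of $A^{[n]}$. Kapfer and Menet [K-M] described the integral
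cohomology of $K_2$.

In higher dimension, the first group in question is the torsion subgroup
of $H^3(K_{n-1},\Z)$, called the topological Brauer group. It contains the
obstructions to lifting Brauer classes to rational $B$-fields. Hartlieb
and Verni [H-V] showed that it is zero for odd $n$ and $2$-primary for
even $n$. Its vanishing for even $n$ was left open, and it appears as a
hypothesis in the work [F-R-T-V] on Brauer groups of Enriques manifolds.

We shall settle this question by determining the homotopy type of
$K_{n-1}$ in all degrees below $n$. Let $U$ and $SU$ be the infinite
unitary and special unitary groups, and set
\begin{equation}
W:=BSU\times (BU)^7\times (SU)^8 .
\end{equation}

\begin{thm}\label{thm:main}
Let $K$ be a manifold of Kummer type of dimension $2n-2$, $n\geq 3$.
Then there is a continuous map $g:K\to W$ which induces an isomorphism on
$\pi_k$ for $k<n$ and a surjection on $\pi_n$. In particular,
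\[
\pi_2(K)\cong\Z^7,\qquad \pi_k(K)\cong\Z^8\quad (3\leq k\leq n-1).
\]
\end{thm}

\begin{cor}\label{cor:main}
For such a manifold $K$, the group $H^k(K,\Z)$ is torsion-free if
$k\leq n$ or $k\geq 3n-3$. Thus the topological Brauer group of $K$
vanishes in every dimension. If $K$ is projective of Picard number
$\rho$, then
\[
\Br(K)\cong (H^2(K,\Z)/\NS(K))\otimes\Q/\Z\cong(\Q/\Z)^{7-\rho}.
\]
\end{cor}

The map $g$ which we construct is never $(n+1)$-connected
(Remark \ref{rem:sharp}). We make no claim about torsion in the degrees
$n<k<3n-3$.

In section 1, we recall the known results which we need. We also define
a map $f$ from $A^{[n]}$ to the space of continuous maps $A\to BSU$.
The comparison of a moduli space with a mapping space goes back to
Atiyah and Jones [A-J].

In section 2, we shall show that $f$ is $n$-connected, and $g$ will be
its lift to the universal coverings. For this we compare cohomology with
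coefficients in all local systems of rank one, over fields of every
characteristic. Constant coefficients are handled by the diagonal
argument of Ellingsrud--Str{\o}mme, Beauville and Markman
([E-S], [B2], [M2]). For the other local systems we need a vanishing
theorem (Proposition \ref{prop:vanish}), which is the main new step.
With complex coefficients, this vanishing follows from the decomposition
theorem ([G-S], [NW]). To get it in every characteristic, we specialize
$A$ to a product of elliptic curves, as is done for moduli of sheaves in
[Y], and work on the fibers of the resulting Lagrangian fibration.

In section 3, we prove Corollary \ref{cor:main} and give applications to
the integral cohomology ring and to moduli of sheaves.

\section{Preliminaries}

{\it Notation.}

We use the classical topology. A map of connected spaces is
$m$-connected if it is bijective on $\pi_k$ for $k<m$ and surjective on
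$\pi_m$. For a compact space $Y$, $K^0(Y)$ is its topological $K$-group.
For a curve $C$, $C^{(m)}$ is its $m$-th symmetric product. From now on
$n\geq 3$, $X:=A^{[n]}$, and $\cZ\subset X\times A$ is the universal
subscheme.

\subsection{Generalized Kummer varieties}

Let $\sigma:X\to A$ be the summation map, so that
$K_{n-1}=\sigma^{-1}(0)$. By [B1, \S7], $K_{n-1}$ is simply connected.
The translation map $K_{n-1}\times A\to X$ identifies $K_{n-1}\times A$
with the pull-back of $\sigma$ by the multiplication $n:A\to A$. Hence
$\sigma$ is a fiber bundle, and
\begin{equation}\label{eq:cover}
\Lambda:=\pi_1(X)\cong\pi_1(A)\cong\Z^4,\qquad
\widetilde X\cong K_{n-1}\times\C^2,
\end{equation}
where $\widetilde X$ is the universal covering of $X$.

\begin{lem}\label{lem:deform}
There are elliptic curves $E,E'$ such that $X$ is diffeomorphic to
$(E\times E')^{[n]}$.
\end{lem}

\begin{proof}
Choose a polarization of $A$. The family of abelian surfaces with this
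type of polarization over the Siegel upper half space contains $A$ and a
product of elliptic curves. Its relative Hilbert scheme of $n$ points is
smooth and proper over a connected base, so Ehresmann's theorem applies.
\end{proof}

\subsection{A space of continuous maps}

\begin{lem}\label{lem:map}
Every connected component of $\Map(A,BSU)$ is homotopy equivalent to
$(S^1)^4\times W$.
\end{lem}

\begin{proof}
For a loop space $Y$, we have $\Map(S^1,Y)\simeq Y\times\Omega Y$.
Since $BSU$ is an infinite loop space and $A$ is homeomorphic to
$(S^1)^4$, iteration gives
\[
\Map(A,BSU)\simeq\prod_{i=0}^4(\Omega^iBSU)^{\binom 4i}.
\]
By Bott periodicity, $\Omega^iBSU$ is equivalent to $SU$, $BU$, $U$ and
$\Z\times BU$ for $i=1,2,3,4$ respectively. Finally
$U\simeq S^1\times SU$.
\end{proof}

The class $[\cO_\cZ]\in K^0(X\times A)$ has rank $0$ and first Chern
class $0$, because $\cZ$ has codimension $2$. As $BSU$ is the homotopy
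fiber of $c_1:BU\to K(\Z,2)$, the classifying map of this class lifts to
$X\times A\to BSU$. We fix a lift. By adjunction it gives a map
\begin{equation}
f:X\to\cM,
\end{equation}
where $\cM$ is a connected component of $\Map(A,BSU)$. We may replace
$\cM$ by an equivalent CW complex with finite skeleta.

The integral cohomology of $BU$ is a polynomial ring on generators of
degrees $2,4,\dots$, and that of $BSU$ is a polynomial ring on
generators of degrees $4,6,\dots$. That of $SU$ is an exterior algebra on
generators of degrees $3,5,\dots$. So $H^*(\cM,\Z)$ is free of finite
rank in each degree, with Poincar\'e series
\begin{equation}\label{eq:PM}
P_\cM(t)=(1+t)^4(1-t^2)\prod_{i\geq1}
\frac{(1+t^{2i+1})^8}{(1-t^{2i})^8}.
\end{equation}

\subsection{Betti numbers and the class of the diagonal}

We use the following two theorems.

\begin{thm}[G\"ottsche {[G]}]\label{thm:G}
The Poincar\'e polynomials of the Hilbert schemes of $A$ satisfy
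\[
\sum_{j\geq0}P_{A^{[j]}}(t)z^j=\prod_{m\geq1}
\frac{(1+t^{2m-1}z^m)^4(1+t^{2m+1}z^m)^4}
{(1-t^{2m-2}z^m)(1-t^{2m}z^m)^6(1-t^{2m+2}z^m)}.
\]
\end{thm}

\begin{thm}[Markman {[M1, Thm.~1]}, see also {[M2]}]\label{thm:M}
Let $M$ be a smooth projective moduli space of stable sheaves on $A$, of
dimension $m$, with a universal family $\mathcal E$. Let
$\mathcal E_1,\mathcal E_2$ be the two pull-backs of $\mathcal E$ to
$M\times M\times A$, and $p$ the projection to $M\times M$. Then the
class of the diagonal is
\[
[\Delta]=c_m\bigl(-p_!(\mathcal E_1^\vee\otimes\mathcal E_2)\bigr)
\in H^{2m}(M\times M,\Z),
\]
where the dual, the product and the direct image are taken in
$K$-theory.
\end{thm}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Constant coefficients}

The next lemma is a form of the main theorem of [M2]. We include the
argument in order to express it in terms of $f$.

\begin{lem}\label{lem:surj}
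$H^*(X,\Z)$ is torsion-free, and $f^*:H^*(\cM,\Z)\to H^*(X,\Z)$ is
surjective.
\end{lem}

\begin{proof}
Let $\widehat A$ be the dual of $A$ and $\mathcal P$ the Poincar\'e
bundle. Then $M:=X\times\widehat A$ is the moduli space of stable sheaves
of Chern character $(1,0,-n)$. It has dimension $m=2n+2$ and universal
family $\mathcal E=I_\cZ\otimes\mathcal P$. We set
$\varphi:=f\times 1:M\to\cM\times\widehat A$.

Let $Y$ be the $N$-skeleton of $\cM$ for some $N>2m$. After a homotopy,
$f$ maps into $Y$. The evaluation map $Y\times A\to BSU$ defines
$\eta\in K^0(Y\times A)$ with $(f\times1)^*\eta=[\cO_\cZ]$. Thus
$[\mathcal E]$ is the pull-back of
\[
\epsilon:=(1-\eta)\otimes[\mathcal P]\in K^0(Y\times\widehat A\times A).
\]
The Gysin map along $A$ in topological $K$-theory commutes with base
change, and it agrees with the direct image of coherent sheaves [B-F-M].
So Theorem \ref{thm:M} gives
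\[
[\Delta]=(\varphi\times\varphi)^*
c_m\bigl(-p_!(\epsilon_1^\vee\otimes\epsilon_2)\bigr).
\]
Since $N>2m$, the spaces $(Y\times\widehat A)^2$ and
$(\cM\times\widehat A)^2$ have the same $H^{2m}$. The latter has
torsion-free cohomology. By the K\"unneth formula, there are homogeneous
classes $a_i,b_i\in H^*(\cM\times\widehat A,\Z)$ such that
$[\Delta]=\sum_i\varphi^*a_i\times\varphi^*b_i$. Hence every homogeneous
$x\in H^*(M,\Z)$ satisfies
\[
x=\sum_i\pm\Bigl(\int_M x\cdot\varphi^*a_i\Bigr)\varphi^*b_i .
\]
This shows that $\varphi^*$ is surjective. If $x$ is a torsion class,
then all the integrals vanish, and so $x=0$. Restriction to
$X\times\{0\}$ is a split surjection on cohomology, which gives both
assertions.
\end{proof}

Using the mapping cylinder, we regard $f$ as an inclusion.

\begin{prop}\label{prop:const}
The map $f^*:H^k(\cM,\Z)\to H^k(X,\Z)$ is an isomorphism for $k\leq n$.
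For every field $F$,
\[
H^k(\cM,X;F)=0\quad(k\leq n),\qquad \dim_F H^{n+1}(\cM,X;F)=8 .
\]
\end{prop}

\begin{proof}
We write the product in Theorem \ref{thm:G} as
$(1-z)^{-1}\sum_{j\geq0}Q_j(t)z^j$. Apart from the factor $(1-z)^{-1}$,
every monomial $t^az^b$ occurring in a factor satisfies $a\geq b$.
Equality holds only in the factors $(1+tz)^4$ and $(1-t^2z^2)^{-1}$.
Therefore $Q_j$ is divisible by $t^j$, and its coefficient of $t^j$ is
the coefficient of $u^j$ in $(1+u)^4/(1-u^2)$. This is $8$ for $j\geq3$.

Now $P_X=\sum_{j\leq n}Q_j$, while comparison with \eqref{eq:PM} shows
that $P_\cM=\sum_{j\geq0}Q_j$. Hence
\[
P_\cM(t)-P_X(t)\equiv 8\,t^{n+1}\pmod{t^{n+2}}.
\]
By Lemma \ref{lem:surj}, $f^*$ is a surjection of free abelian groups in
each degree. It is thus bijective for $k\leq n$, and its kernel has rank
$8$ for $k=n+1$. The map with coefficients in $F$ is $f^*\otimes F$. It
is surjective in all degrees, so its kernel is $H^*(\cM,X;F)$.
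\end{proof}

\subsection{Nontrivial local systems}

In this subsection, $F$ is an arbitrary field, and a local system means
a local system of one-dimensional $F$-vector spaces. We recall that a
nontrivial local system on a compact real torus has no cohomology.
Indeed this is clear for a circle, and the general case follows from the
K\"unneth formula.

Let $E$ be an elliptic curve and $S:=E\times\C$. For $j\geq1$, let
$Y_j\subset S^{[j]}$ be the projective variety of subschemes whose
support lies in $E\times\{0\}$. Summation of the first coordinates, with
multiplicities, gives a map $s:Y_j\to E$.

\begin{lem}\label{lem:core}
If $L$ is a nontrivial local system on $E$, then $H^k(Y_j,s^*L)=0$ for
$k<j$.
\end{lem}

\begin{proof}
We use the decomposition of $Y_j$ due to Grojnowski and Nakajima
(see [N, Ch.~7]). Let $y$ be the coordinate of $\C$, and let $\C^*$ act
on $S$ by $t\cdot(x,y)=(x,ty)$. A fixed point of $S^{[j]}$ is given by a
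graded ideal
\[
\bigoplus_{i\geq0}\cO_E(-D_i)\,y^i,\qquad D_0\geq D_1\geq\cdots\geq0,
\qquad\sum_i\deg D_i=j .
\]
We set $\Gamma_i:=D_{i-1}-D_i$ and $m_i:=\deg\Gamma_i$ for $i\geq1$.
Then $\sum_i im_i=j$. So the fixed components are indexed by the
partitions $\lambda=(1^{m_1}2^{m_2}\cdots)$ of $j$, and they are
\[
B_\lambda\cong\prod_i E^{(m_i)},\qquad
\dim B_\lambda=\ell(\lambda):=\sum_i m_i .
\]
If $a:E^{(m)}\to E$ denotes the sum, then $s$ is given on $B_\lambda$ by
$\sum_i i\,a(\Gamma_i)$.

A point $Z\in S^{[j]}$ has a limit $\lim_{t\to\infty}t\cdot Z$ if and
only if $Z\in Y_j$. Let $V_\lambda\subset Y_j$ be the set of points
whose limit lies in $B_\lambda$. By the theorems of Bia{\l}ynicki-Birula
[BB], the limit map makes $V_\lambda$ a bundle of affine spaces over
$B_\lambda$. Moreover $Y_j$ has a filtration by closed subsets whose
successive differences are the $V_\lambda$.

At a point of $B_\lambda$, the tangent space of $V_\lambda$ is the sum
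of the weight spaces of weight $\leq0$ in the tangent space of
$S^{[j]}$. The symplectic form of $S^{[j]}$ induced by $dx\wedge dy$
pairs the weight $w$ perfectly with the weight $1-w$. Hence
$\dim V_\lambda=j$, and the affine spaces have dimension
$j-\ell(\lambda)$. The map $s$ is $\C^*$-invariant, so it factors
through the limit map. We obtain
\begin{equation}\label{eq:cell}
H^k_c(V_\lambda,s^*L)\cong H^{k-2(j-\ell(\lambda))}(B_\lambda,s^*L).
\end{equation}

Assume first that $m_1>0$. On $B_\lambda$, the local system $s^*L$ is
the external product of the local systems $a^*L^{\otimes i}$ on
$E^{(m_i)}$. The map $a:E^{(m_1)}\to E$ is a projective bundle and
$H^*(E,L)=0$. Hence $H^*(E^{(m_1)},a^*L)=0$, and \eqref{eq:cell}
vanishes for all $k$.

If $m_1=0$, then all parts of $\lambda$ are at least $2$. Thus
$2(j-\ell(\lambda))\geq j$, and \eqref{eq:cell} vanishes for $k<j$.
The long exact sequences of the filtration now prove the lemma.
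\end{proof}

\begin{prop}\label{prop:vanish}
Let $\mathcal L$ be a nontrivial local system on $X=A^{[n]}$. Then
$H^k(X,\mathcal L)=0$ for $k<n$.
\end{prop}

\begin{proof}
The assertion only depends on the topological space $X$. By Lemma
\ref{lem:deform}, we may assume that $A=E\times E'$. By
\eqref{eq:cover}, $\mathcal L=\sigma^*(L\boxtimes L')$ for local systems
$L$ on $E$ and $L'$ on $E'$. After exchanging the two curves if
necessary, $L$ is nontrivial.

Let $\pi:X\to (E')^{(n)}$ be the proper map which sends a subscheme to
the image of its cycle under $A\to E'$. We consider its fiber over
$\sum_{i=1}^r j_i[y_i]$, where the $y_i$ are distinct. A subscheme of
length $j$ supported on $E\times\{y_i\}$ is contained in
\[
E\times\Spec(\cO_{E',y_i}/\mathfrak m_{y_i}^j)\cong
E\times\Spec(\C[y]/(y^j)).
\]
Taking disjoint unions therefore gives a homeomorphism from
$Y_{j_1}\times\dots\times Y_{j_r}$ onto the fiber. On this product,
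\[
\sigma(Z_1,\dots,Z_r)=\Bigl(\sum_i s(Z_i),\ \sum_i j_iy_i\Bigr),
\]
and the second coordinate is constant. So $\mathcal L$ restricts to
$s^*L\boxtimes\dots\boxtimes s^*L$. By Lemma \ref{lem:core} and the
K\"unneth formula, its cohomology vanishes in degrees less than
$\sum_i j_i=n$. Proper base change gives $R^k\pi_*\mathcal L=0$ for
$k<n$, and we conclude by the Leray spectral sequence.
\end{proof}

\subsection{The universal coverings}

\begin{thm}\label{thm:hilb}
For every abelian surface $A$, the map $f:A^{[n]}\to\cM$ is
$n$-connected.
\end{thm}

\begin{proof}
Both fundamental groups are isomorphic to $\Z^4$, and $f^*$ is bijective
on $H^1(\ \cdot\ ,\Z)$ by Proposition \ref{prop:const}. Hence $f$
identifies $\pi_1(\cM)$ with $\Lambda$. We get a pair of universal
coverings $(\widetilde\cM,\widetilde X)$. By \eqref{eq:cover} and Lemma
\ref{lem:map},
\[
\widetilde X\simeq K_{n-1},\qquad\widetilde\cM\simeq W .
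\]
The groups $N_j:=H_j(\widetilde\cM,\widetilde X;\Z)$ are therefore
finitely generated. They are modules over the commutative ring
$R:=\Z[\Lambda]$. By the relative Hurewicz theorem, it is enough to show
that $N_j=0$ for $j\leq n$.

Suppose not, and let $j\leq n$ be minimal with $N_j\neq0$. The finitely
generated $R$-module $N_j$ has a simple quotient $F=R/\mathfrak m$. This
is a field, and the action of $\Lambda$ on it defines a local system
$\mathcal L$ of rank one over $F$ on $\cM$. The chain complex of
$(\widetilde\cM,\widetilde X)$ consists of free $R$-modules and is exact
in degrees less than $j$. Hence
\begin{equation}\label{eq:hom}
H^j(\cM,X;\mathcal L)\cong\Hom_R(N_j,F)\neq0 .
\end{equation}

If $\mathcal L$ is trivial, this contradicts Proposition
\ref{prop:const}. Assume that $\mathcal L$ is nontrivial. Under
$\cM\simeq(S^1)^4\times W$, it is the pull-back of a nontrivial local
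system on $(S^1)^4$. So $H^*(\cM,\mathcal L)=0$, and the sequence of the
pair gives
\[
H^j(\cM,X;\mathcal L)\cong H^{j-1}(X,\mathcal L).
\]
The restriction of $\mathcal L$ to $X$ is nontrivial and $j-1<n$. By
Proposition \ref{prop:vanish}, the right hand side is zero. This again
contradicts \eqref{eq:hom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lift of $f$ to the universal coverings is an $n$-connected map
$g:K_{n-1}\to W$. A manifold of Kummer type of dimension $2n-2$ is
diffeomorphic to $K_{n-1}$, so it also admits such a map. By Bott
periodicity, $\pi_2(W)\cong\Z^7$ and $\pi_k(W)\cong\Z^8$ for all
$k\geq3$.
\end{proof}

\begin{rem}\label{rem:sharp}
Since $N_j=0$ for $j\leq n$, the argument for \eqref{eq:hom} shows that
$\Hom_R(N_{n+1},\Q)\cong H^{n+1}(\cM,X;\Q)$. This has dimension $8$ by
Proposition \ref{prop:const}. Thus $g$ is not $(n+1)$-connected.
\end{rem}

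\begin{rem}
The homotopy groups of $\Map(A,K(\Z,2))$ vanish in degrees at least $3$.
So $\Map(A,BSU)$ and $\Map(A,BU)$ have the same $\pi_k$ for $k\geq3$.
By Theorem \ref{thm:hilb}, the universal subscheme induces isomorphisms
\[
\pi_k(K_{n-1})\cong K^{-k}(A)\qquad(3\leq k<n)
\]
with the topological $K$-groups of $A$.
\end{rem}

\section{Integral cohomology}

In this section, $K$ is of Kummer type of dimension $2n-2$, and
$g:K\to W$ is as in Theorem \ref{thm:main}.

\begin{prop}\label{prop:coh}
The map $g^*:H^k(W,\Z)\to H^k(K,\Z)$ is bijective for $k<n$. For $k=n$,
it is injective and its cokernel is torsion-free.
\end{prop}

\begin{proof}
We have $H_k(W,K;\Z)=0$ for $k\leq n$. By the universal coefficient
theorem, $H^k(W,K;\Z)=0$ for $k\leq n$, and
\[
H^{n+1}(W,K;\Z)\cong\Hom(H_{n+1}(W,K;\Z),\Z)
\]
is torsion-free. The claim follows from the sequence of the pair.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
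Since $H^*(W,\Z)$ is torsion-free, Proposition \ref{prop:coh} shows that
$H^k(K,\Z)$ is torsion-free for $k\leq n$. This includes $k=3$. The real
dimension of $K$ is $4n-4$, so Poincar\'e duality gives
\[
\Tors H^k(K,\Z)\cong\Tors H^{4n-3-k}(K,\Z).
\]
This covers the range $k\geq3n-3$. If $K$ is projective, then the Kummer
sequence yields the exact sequence
\[
0\to(H^2(K,\Z)/\NS(K))\otimes\Q/\Z\to\Br(K)\to\Tors H^3(K,\Z)\to0 .
\]
The last term is zero, and $H^2(K,\Z)\cong\Z^7$ contains $\NS(K)$ as a
primitive subgroup of rank $\rho$.
\end{proof}

\begin{cor}\label{cor:ring}
\textup{(1)} In degrees less than $n$, the ring $H^*(K,\Z)$ agrees with
the free graded-commutative ring having seven generators of degree $2$
and eight generators of each degree $k\geq3$.

\textup{(2)} If $2j\leq n$, then the cup product embeds
$\Sym^jH^2(K,\Z)$ in $H^{2j}(K,\Z)$ as a primitive subgroup.

\textup{(3)} The restriction $H^k(A^{[n]},\Z)\to H^k(K_{n-1},\Z)$ is
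surjective for $k<n$. For $k\leq n$, its kernel is the degree $k$ part
of the ideal generated by $H^1(A^{[n]},\Z)$.
\end{cor}

\begin{proof}
The ring $H^*(W,\Z)$ is the free graded-commutative ring described in
(1), with generators of odd degree having square zero. In particular
$\Sym^jH^2(W,\Z)$ is a direct summand of $H^{2j}(W,\Z)$. So (1) and (2)
follow from Proposition \ref{prop:coh}.

For (3), we identify the inclusion $K_{n-1}\to X$ with the covering
$\widetilde X\to X$ up to homotopy. By Lemma \ref{lem:map},
$H^*(\cM,\Z)\to H^*(\widetilde\cM,\Z)$ is surjective, and its kernel is
generated by $H^1(\cM,\Z)$. Now apply Propositions \ref{prop:const} and
\ref{prop:coh}.
\end{proof}

\begin{ex}
Let $n=4$, so that $K$ is a sixfold. This is the first case in which the
topological Brauer group was not known. By [G-S], $b_3(K)=8$ and
$b_4(K)=51$. Hence
\[
H^3(K,\Z)\cong\Z^8,\qquad H^4(K,\Z)\cong\Z^{51},\qquad
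\pi_3(K)\cong\Z^8 .
\]
On the other hand $b_4(W)=36$. So no map $K\to W$ is $5$-connected, and
the bound $k<n$ in Corollary \ref{cor:ring} cannot be improved in
general.
\end{ex}

Finally, let $v$ be a primitive Mukai vector of positive rank on $A$
with $\langle v^2\rangle=2n\geq6$, and let $H$ be a polarization which
is general for $v$. Let $M_H(v)$ be the moduli space of $H$-stable
sheaves with Mukai vector $v$. By [Y, Thm.~0.1 and 0.2], its Albanese map
$M_H(v)\to A\times\widehat A$ is a fiber bundle whose fiber $K_H(v)$ is
deformation equivalent to $K_{n-1}$. As the base is aspherical, we get
the following.

\begin{cor}
Theorem \ref{thm:main} and Corollary \ref{cor:main} hold for $K_H(v)$.
Moreover $\pi_2(M_H(v))\cong\Z^7$, and $\pi_k(M_H(v))\cong\Z^8$ for
$3\leq k<\langle v^2\rangle/2$.
\end{cor}

\end{document}
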